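\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\FL}{(-\Delta)^{\alpha/2}}

\begin{document}

\begin{center}
{\LARGE Strong convergence for a Vlasov-Boltzmann equation\\[4pt]
with anomalous scaling: the full range of exponents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\noindent{\bf Abstract.}
We consider the linear Boltzmann equation with an acceleration field and a heavy tailed equilibrium of index $\alpha$, in the scaling where advection balances fractional diffusion. Aceves-S\'anchez and Mellet obtained a weak limit for $\alpha\in[1,2)$ and Lipschitz fields, and left the case $\alpha<1$ open. We prove that for every $\alpha\in(0,2)$ the density converges strongly in $L^1$, uniformly on bounded time intervals, to the solution of a fractional advection-diffusion equation. The field need only be bounded, measurable in time, and $\beta$-H\"older in space with $\alpha+\beta>1$. In particular, every bounded field is allowed when $\alpha>1$. The condition is optimal: the conclusion is false whenever $\alpha+\beta\le1$.

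\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

We are concerned with the limit $\eps\to0$ in the problem
\begin{equation}\label{kin}
\left\{
\begin{array}{rcll}
\displaystyle \eps^{\alpha-1}\partial_tf_\eps+v\cdot\nabla_xf_\eps+\eps^{\alpha-2}E\cdot\nabla_vf_\eps&=&\displaystyle\eps^{-1}Q(f_\eps)&\text{in }\R^d\times\R^d\times(0,\infty),\\[3pt]
f_\eps(\cdot,\cdot,0)&=&f^{in}&\text{in }\R^d\times\R^d,
\end{array}\right.
\end{equation}
with a prescribed field $E(x,t)$ and the collision operator
\begin{equation}\label{Q}
Q(f)(v)=\int\sigma(v,v')\big[M(v)f(v')-M(v')f(v)\big]\,dv'.
\end{equation}
The equilibrium $M$ decays like $|v|^{-d-\alpha}$, with $0<\alpha<2$, and $\eps$ is the Knudsen number. A particle collides about $\eps^{-\alpha}$ times per unit time. During one flight its initial velocity typically moves it by $\eps$, and the field moves it by $\eps^\alpha$. The unknown of interest is the density $\rho_\eps=\int f_\eps\,dv$.

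\medskip

For $E=0$, the limit is a fractional heat equation. This was shown by Mellet, Mischler and Mouhot \cite{MMM} and by Mellet \cite{Mel}; see \cite{JKO} for a probabilistic approach. Strong convergence was obtained in \cite{BMP} and rates in \cite{BM}. More recently, Dechicha \cite{Dec} treated space dependent degenerate cross sections, and Ca\~nizo, Mischler and Tassi \cite{CMT} proved $L^p$ estimates, uniform in time, for several models including the case of constant $\sigma$. None of these theorems allows an acceleration field.

Advection terms were derived from a biased collision operator in \cite{AS}, and from \eqref{kin} by Aceves-S\'anchez and Mellet \cite{AM}, the work closest to ours. They assume $\alpha\in[1,2)$, $E\in W^{1,\infty}_{x,t}$ and $f^{in}\in L^1\cap L^2(M^{-1})$, and they prove weak convergence. The analogous result for the fractional Fokker-Planck operator \cite{AC} also requires $\alpha\ge1$ and a Lipschitz field.

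\medskip

The strength of the force relative to the collisions is $\eps^{\alpha-1}$, so there are three regimes. For $\alpha>1$ the velocity profile is $M$, and for $\alpha=1$ it is an equilibrium $F$ depending on $E$. For $\alpha<1$ the force dominates. The weighted $L^2$ estimates of \cite{AM} are then unavailable, and even the form of the limit is left open there. We show that in this regime the field carries the particles to velocities of order $\eps^{\alpha-1}$, where the cross section is almost a constant $\nu_0$. Their density still converges, and the drift is $E/\nu_0$.

Our proof covers the three regimes together. It gives strong convergence, for fields which are only $\beta$-H\"older in $x$ with $\alpha+\beta>1$. This inequality is familiar in the theory of the limiting equation, where it goes back to Tanaka, Tsuchiya and Watanabe \cite{TTW}; see also \cite{Sil,Kul,MZ}. The difficulty is that \eqref{kin} does not have the smoothing effect of its limit, and that a rough field may compress the density at every scale. We rule this out by a coupling argument at scales larger than $\eps$ and by velocity averaging at smaller scales.

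\subsection{Assumptions}

Throughout, $d\ge1$, $\alpha\in(0,2)$ and $\eps\in(0,1]$. The equilibrium is an even probability density $M\in W^{1,1}(\R^d)$ such that
\begin{equation}\label{HM}
C^{-1}\le(1+|v|)^{d+\alpha}M(v)\le C,\qquad \lim_{|v|\to\infty}|v|^{d+\alpha}M(v)=\gamma .
\end{equation}
The cross section is Lipschitz and symmetric, and for some positive constants $\nu_0,\nu_1,\nu_2$,
\begin{equation}\label{Hs}
\nu_1\le\sigma\le\nu_2,\qquad |\sigma(v,v')-\nu_0|+|\nabla_v\sigma(v,v')|\le\frac{C}{1+|v|}.
\end{equation}
These conditions follow from those of \cite{AM}. We do not need pointwise bounds on derivatives of $M$, nor evenness of the collision frequency $\nu(v)=\int\sigma(v,v')M(v')\,dv'$.

\medskip

For $\beta\in[0,1)$ and $A>0$, let $\mathcal E_\beta(A)$ be the set of Borel fields with
\begin{equation}\label{HE}
|E(x,t)|\le A,\qquad |E(x,t)-E(x',t)|\le A|x-x'|^\beta\quad\text{for all }x\ne x',\ t\ge0,
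\end{equation}
and let $\mathcal E_\beta=\bigcup_A\mathcal E_\beta(A)$. Thus $\mathcal E_0$ consists of all bounded Borel fields.

We call a bounded field \emph{regular} if it is Lipschitz in $x$, uniformly in $t$. The characteristic flow then exists and preserves Lebesgue measure. Duhamel's formula gives a unique solution $f_\eps\in C([0,\infty);L^1)$, and the evolution preserves sign and mass and is an $L^1$ contraction.

For a general bounded field, we call $f_\eps$ an \emph{admissible solution} if $f_\eps(t)$ is, for every $t$, the weak $L^1$ limit of the solutions associated with a sequence of mollifications of $E$ in $x$. Admissible solutions exist and solve \eqref{kin} in the sense of distributions (Lemma \ref{lem:adm}). For a regular field, the usual solution is the only admissible one.

\subsection{Main results}

For $E\in\R^d$, let $F(\cdot,E)$ and $\lambda$ be the unique $L^1$ solutions of
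\begin{equation}\label{Flam}
E\cdot\nabla_vF=Q(F),\quad\int F\,dv=1,\qquad\qquad Q(\lambda)=\nabla_vM,\quad\int\lambda\,dv=0
\end{equation}
(see Proposition \ref{prop:F}). Define
\begin{equation}\label{b}
b(E)=\begin{cases}
E/\nu_0&\text{if }0<\alpha<1,\\[2pt]
\int v\,F(v,E)\,dv&\text{if }\alpha=1,\\[2pt]
\int v\,(E\cdot\lambda(v))\,dv&\text{if }1<\alpha<2,
\end{cases}
\qquad\quad
\kappa=\frac{\gamma\,\nu_0^{1-\alpha}\,\Gamma(1+\alpha)}{c_{d,\alpha}},
\end{equation}
with $c_{d,\alpha}$ as in \eqref{frac}. The integrals are principal values, defined with a smooth radial cutoff. For $\alpha\ge1$ these are the coefficients found in \cite{AM}. The limiting problem is
\begin{equation}\label{lim}
\partial_t\rho+\kappa\FL\rho+\nabla_x\cdot\big(b(E)\rho\big)=0,\qquad\rho(\cdot,0)=\rho^{in}:=\int f^{in}\,dv.
\end{equation}
Our main theorem allows the field to depend on $\eps$.

\begin{theorem}\label{thm:main}
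Assume \eqref{HM} and \eqref{Hs}, with $\alpha\in(0,2)$, and let $\beta\in[0,1)$ satisfy $\alpha+\beta>1$. Let $E_\eps,E\in\mathcal E_\beta(A)$, with $E_\eps\to E$ in $L^1_{loc}(\R^d\times[0,\infty))$. Let $f^{in}\in L^1(\R^{2d})$, and let $f_\eps$ be any admissible solution of \eqref{kin} with field $E_\eps$. Then \eqref{lim} has a unique solution $\rho\in C([0,\infty);L^1(\R^d))$, and for every $T>0$
\begin{equation}\label{conv}
\lim_{\eps\to0}\ \sup_{0\le t\le T}\|\rho_\eps(t)-\rho(t)\|_{L^1(\R^d)}=0.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $\alpha>1$, then $f_\eps\to\rho M$ in $L^1(\R^{2d}\times(0,T))$.
\item[(ii)] If $\alpha=1$, then $f_\eps\to\rho\,F(v,E(x,t))$ in $L^1(\R^{2d}\times(0,T))$.
\item[(iii)] If $\alpha<1$, then for every bounded continuous $\Psi$,
$$
\int_0^T\!\!\iint\Psi(x,\eps^{1-\alpha}v,t)f_\eps\,dv\,dx\,dt\to\int_0^T\!\!\int\rho\int_0^\infty\nu_0e^{-\nu_0z}\,\Psi(x,zE(x,t),t)\,dz\,dx\,dt.
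$$
\end{itemize}
\end{theorem}

The second theorem shows that the inequality $\alpha+\beta>1$ cannot be relaxed, whatever the collision operator.

\begin{theorem}\label{thm:sharp}
Assume \eqref{HM} and \eqref{Hs}, and let $f^{in}\in C_c^\infty(\R^{2d})$ be a probability density. The following statements hold for every choice of admissible solutions.
\begin{itemize}
\item[(i)] If $\alpha\le1$, there is a field $E\in\mathcal E_{1-\alpha}$ such that $\rho_\eps(\cdot,1)$ does not converge weakly in $L^1(\R^d)$ along any sequence $\eps\to0$.
\item[(ii)] Let $0\le\beta<1-\alpha$ and $\rho^{in}(0)>0$, and take the stationary field $E(x)=-\min(|x|^\beta,1)\,x/|x|\in\mathcal E_\beta$. Then for every $T>0$, $\rho_\eps$ does not converge weakly in $L^1(\R^d\times(0,T))$ along any sequence $\eps\to0$.
\end{itemize}
\end{theorem}

The classes $\mathcal E_\beta$ decrease with $\beta$. Hence \emph{\eqref{conv} holds for all fields in $\mathcal E_\beta$ if and only if $\alpha+\beta>1$.}

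\begin{remark}
For non-Lipschitz fields we do not claim uniqueness for \eqref{kin}, nor anything about distributional solutions which are not admissible. We also give no rate in \eqref{conv}; note that none is assumed in \eqref{HM}.
\end{remark}

\subsection{Notations and organization of the paper}

The operator $\FL$ has symbol $|k|^\alpha$, and $c_{d,\alpha}$ is the constant for which
\begin{equation}\label{frac}
-\FL\varphi(x)=\frac{c_{d,\alpha}}2\int\frac{\varphi(x+u)+\varphi(x-u)-2\varphi(x)}{|u|^{d+\alpha}}\,du.
\end{equation}
Let $C_b^\infty$ be the space of smooth functions which are bounded with all their derivatives. A solution of \eqref{lim} is a function satisfying, for all $\varphi\in C_b^\infty(\R^d)$ and $t\ge0$,
\begin{equation}\label{weak}
\int(\rho(t)-\rho^{in})\varphi\,dx=\int_0^t\!\!\int\rho\,\big[-\kappa\FL\varphi+b(E)\cdot\nabla\varphi\big]\,dx\,dt'.
\end{equation}
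We write $Q(f)=\K f-\nu f$, and denote the adjoint of $Q$ by
$$
Q^*\psi(v)=\int\sigma(v,v')\,[\psi(v')-\psi(v)]\,M(v')\,dv'.
$$
The $L^p$ norm is $\|\cdot\|_p$. For a kernel $\psi$ on $\R^n$ we set $\psi_\ell=\ell^{-n}\psi(\cdot/\ell)$, and $j$ is a smooth probability density supported in the unit ball of $\R^d$ or $\R^{2d}$. Constants may depend on $d,\alpha,\beta,A,M,\sigma,f^{in}$ and on test functions. They do not depend on $\eps$ or on the Lipschitz constant of a regular field.

\medskip

Section \ref{sec:F} describes the drift and the particle system behind \eqref{kin}. Section \ref{sec:est} contains the compactness estimate, which is the core of the paper. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Sections \ref{sec:main} and \ref{sec:sharp}.

\section{The equilibrium $F$ and the particle system}\label{sec:F}

\subsection{Properties of $F$ and of the drift}

By \eqref{Hs} and the symmetry of $\sigma$,
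\begin{equation}\label{sig}
|\sigma(v,v')-\nu_0|\,(1+|v|+|v'|)\le C.
\end{equation}
Therefore the function
$$
w(v)=\int(\sigma(v,v')-\nu_0)(v'-v)M(v')\,dv'
$$
is bounded, and $\int wM\,dv=0$ by antisymmetry. The drift can be expressed through $w$, so that no moment of $F$ is needed.

\begin{proposition}\label{prop:F}
The problems \eqref{Flam} have unique solutions in $L^1$, and
\begin{equation}\label{Fb}
\|\nabla_vF(\cdot,E)\|_1\le C,\qquad\|F(\cdot,E)-F(\cdot,E')\|_1\le C|E-E'|.
\end{equation}
The map $b$ is well defined and Lipschitz, and $b(0)=0$. If $\alpha=1$, then
\begin{equation}\label{b1}
\nu_0b(E)=E+\int w(v)F(v,E)\,dv.
\end{equation}
If $\alpha>1$, there is a bounded Lipschitz function $\zeta:\R^d\to\R^d$ such that
\begin{equation}\label{b2}
Q^*\zeta=-w,\qquad\nu_0b(E)=E+\int M\,(E\cdot\nabla_v)\zeta\,dv.
\end{equation}
\end{proposition}

\begin{proof}
Let $Q'$ be the operator \eqref{Q} with cross section $\sigma-\nu_1\ge0$, so that
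\begin{equation}\label{split}
Q(f)=\nu_1\Big(M\int f\,dv-f\Big)+Q'(f).
\end{equation}
The operator $Q'-E\cdot\nabla_v$ generates a positive, mass preserving semigroup on $L^1$. Hence $\mathcal R_E=(\nu_1+E\cdot\nabla_v-Q')^{-1}$ is positive, has norm $1/\nu_1$, and divides integrals by $\nu_1$. So \eqref{Flam} is equivalent to $F=\nu_1\mathcal R_EM$ and $\lambda=-\mathcal R_0\nabla M$. In particular $F(\cdot,0)=M$.

Integration along characteristics gives
$$
F(v,E)=\int_0^\infty e^{-\int_0^s\nu(v-\tau E)\,d\tau}\,(\K F)(v-sE)\,ds.
$$
Since $\nu\ge\nu_1$ is Lipschitz and $\|\K F\|_{W^{1,1}}\le C$, we obtain the first bound in \eqref{Fb}. The second follows from $F(\cdot,E)-F(\cdot,E')=\mathcal R_E[(E'-E)\cdot\nabla_vF(\cdot,E')]$.

Let $\psi^R(v)$ be $v$ times a smooth radial cutoff at scale $R$. As $M$ is even, \eqref{sig} shows that $Q^*\psi^R+\nu_0\psi^R\to w$ boundedly and pointwise when $R\to\infty$. Testing \eqref{Flam} against $\psi^R$, we find that the principal values in \eqref{b} exist. We also obtain \eqref{b1} for $\alpha=1$, and $\nu_0b(E)=E+\int w\,(E\cdot\lambda)\,dv$ for $\alpha>1$. Thus $b$ is Lipschitz and vanishes at $0$.

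Finally let $\alpha>1$, and set $\zeta=\mathcal R_0^*w\in L^\infty$. Then $\int M\zeta=\nu_1^{-1}\int Mw=0$, so $Q^*\zeta=-w$ by \eqref{split}. The function $w$ is Lipschitz, by \eqref{Hs} and $\int|v|M<\infty$. So is $\zeta$, because $\nu\zeta=w+\int\sigma(\cdot,v')\zeta(v')M(v')\,dv'$. Lastly $\int w\,(E\cdot\lambda)=-\int\zeta\,(E\cdot\nabla M)$, and an integration by parts gives \eqref{b2}.
\end{proof}

\subsection{The particle system}\label{sec:part}

Let $E$ be regular and let $f^{in}$ be a probability density. In microscopic variables,
$$
g(y,v,s)=\eps^df_\eps(\eps y,v,\eps^\alpha s),\qquad\tilde E(y,s)=\eps^{\alpha-1}E(\eps y,\eps^\alpha s),
$$
equation \eqref{kin} becomes
\begin{equation}\label{micro}
\partial_sg+v\cdot\nabla_yg+\tilde E\cdot\nabla_vg=Q(g).
\end{equation}
By \eqref{split} and Duhamel's formula, $g(s)$ is the density of the following process $(Y_s,V_s)$, started with density $g(0)$. It solves $\dot Y=V$, $\dot V=\tilde E(Y,s)$, except at the times of two independent Poisson processes.
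\begin{itemize}
\item At a \emph{renewal}, which occurs at rate $\nu_1$, the velocity is replaced by an independent sample of $M$.
\item At a \emph{trial}, which occurs at rate $\nu_2$, one draws $v'$ with density $M$ and $u$ uniform in $[0,1]$, independently. The velocity is replaced by $v'$ if $u<q(V,v')$, where $q=(\sigma-\nu_1)/\nu_2$.
\end{itemize}

\begin{lemma}\label{lem:adm}
For every bounded field and $f^{in}\in L^1$, admissible solutions exist and solve \eqref{kin} in the sense of distributions.
\end{lemma}

\begin{proof}
Fix $\eps$, and let $f^n$ be the solution with field $E*_xj_{1/n}$. Suppose first that $f^{in}\in C_c^\infty$ is a probability density. The comparison principle gives $f^n\le Ce^{C_\eps t}(1+|v|)^{-d-\alpha}$. Also $|V_s|$ is at most $|V_0|+C_\eps s$ plus the sum of the norms of the velocities drawn before time $s$, a bound which does not depend on $n$. So the functions $f^n(t)$, $t\le T$, are equi-integrable and tight. By linearity and $L^1$ contraction, this remains true for all $f^{in}\in L^1$.

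The equation gives equicontinuity in time with values in distributions. The Dunford-Pettis and Ascoli theorems then provide a subsequence converging weakly in $L^1$ for every $t$. One can pass to the limit in the equation along any such sequence, since the fields converge boundedly almost everywhere.
\end{proof}

\section{A priori estimates}\label{sec:est}

In this section $f^{in}\in C_c^\infty$ is a probability density, $E\in\mathcal E_\beta(A)$ is regular, and
$$
a:=\alpha+\beta-1>0.
$$
The field $\tilde E$ is large when $\alpha<1$. The estimates below only use its oscillation, which is small:
\begin{equation}\label{osc}
|\tilde E(y,s)-\tilde E(y',s)|\le A\eps^a|y-y'|^\beta.
\end{equation}

\begin{theorem}\label{thm:comp}
There are $\theta,C>0$ such that, for every dyadic $\ell\le1$,
$$
\limsup_{\eps\to0}\ \sup_E\ \sup_{t\ge0}\|\rho_\eps(t)-\rho_\eps(t)*j_\ell\|_1\le C\ell^\theta,
$$
where $E$ ranges over the regular fields in $\mathcal E_\beta(A)$.
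\end{theorem}

We split the scales slightly below $\eps$. Write $\delta_zu=u(\cdot+z)-u$, the translation acting on the space variable only.

\begin{proposition}\label{prop:coarse}
There are $\omega,\theta>0$ such that, for every $\psi\in C_c^\infty(\R^d)$ with $\int\psi=0$,
$$
\sup_{t\ge0}\|\psi_\ell*\rho_\eps(t)\|_1\le C\ell^\theta\qquad\text{for }\eps^{1+\omega/2}\le\ell\le1.
$$
\end{proposition}

\begin{proposition}\label{prop:fine}
There is a function $\varpi$, independent of $\eps$ and $E$, with $\varpi(h)\to0$ as $h\to0$, such that
$$
\sup_{s\ge0}\|\delta_zg(s)\|_1\le\varpi(h)+C\,\frac{|z|+\eps^a}{h}\qquad\text{for }|z|\le1,\ 0<h\le1.
$$
\end{proposition}

We deduce the theorem first, and prove the two propositions afterwards.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $\ell_\eps$ be the dyadic number in $[\eps^{1+\omega/2},2\eps^{1+\omega/2})$. Then
$$
\|\rho_\eps(t)-\rho_\eps(t)*j_{\ell_\eps}\|_1\le\sup_{|z|\le2\eps^{\omega/2}}\|\delta_zg(t/\eps^\alpha)\|_1,
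$$
which tends to $0$ uniformly by Proposition \ref{prop:fine}. Now apply Proposition \ref{prop:coarse} to $\psi=j_{1/2}-j$, and sum over the dyadic scales between $\ell_\eps$ and $\ell$.
\end{proof}

\subsection{Large scales: Proposition \ref{prop:coarse}}

We follow a principle used by Debussche and Fournier \cite{DF} for stochastic differential equations: a random variable has a regular law if it is well approximated by one containing an independent smooth noise. Here we extract the noise from the collisions, and compare the particle with a copy from which that noise has been removed.

Let $p$ be the stable density, $\widehat p(k)=e^{-|k|^\alpha}$. It satisfies $p\le C(1+|v|)^{-d-\alpha}$ and $\nabla p\in L^1$ \cite[Lemmas 3 and 5]{BJ}. By \eqref{HM}, we can write $M=c_0p+(1-c_0)\tilde M$ with $c_0\in(0,1)$ and a probability density $\tilde M$. Accordingly, we \emph{mark} each renewal with probability $c_0$. Its velocity is drawn from $p$ if it is marked, and from $\tilde M$ otherwise.

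Consider a time interval of length $N\ge1$, which we relabel $[0,N]$. The renewals cut it into \emph{cycles}. A cycle is \emph{free} if it begins with a marked renewal and contains no trial. Let $(\bar Y,\bar V)$ be the process with the same state at time $0$ and the same random data as $(Y,V)$, except that the velocity drawn at the beginning of each free cycle is replaced by $0$. Define $Z$ by $Z_0=0$, with $\dot Z$ equal to the removed velocity on each free cycle and to $0$ elsewhere. Then
\begin{equation}\label{dec}
Y_s=\bar Y_s+Z_s+R_s,\qquad R_s=\int_0^sW_{s'}\,ds',\qquad W=V-\bar V-\dot Z.
\end{equation}

Let $\mathcal F$ be the $\sigma$-algebra generated by the state at time $0$ and all the random data except the removed velocities. Whether a cycle is free depends only on times and marks. So $\bar Y$ is $\mathcal F$-measurable, and given $\mathcal F$ the removed velocities are independent with density $p$. By stability, the conditional characteristic function of $Z_N$ is
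\begin{equation}\label{Theta}
e^{-\Theta|k|^\alpha},\qquad\Theta=\sum_{\text{free cycles}}(\text{length})^\alpha.
\end{equation}
We need two lemmas, proved at the end of this subsection. Set $\vartheta=1$ if $\alpha>1$ and $\vartheta=\alpha/2$ if $\alpha\le1$, so that $\int|v|^\vartheta M<\infty$.

\begin{lemma}\label{lem:Z}
There is $c>0$ such that $\PP(\Theta<cN)\le C/N$. For every $L>0$, we have $\PP(\sup_{s\le N}|Z_s|\ge L)\le CNL^{-\alpha}$.
\end{lemma}

\begin{lemma}\label{lem:W}
Let $L>0$, $s^*=\inf\{s:|Y_s-\bar Y_s|\ge2L\}$ and $\eta=A\eps^a(2L)^\beta$. Then
$$
\EE\big(|W_s|\,\mathbf 1_{s<s^*}\big)\le C(\eta+\eta^\vartheta)\qquad\text{for }0\le s\le N.
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:coarse}]
Choose
$$
\omega=a\vartheta/3,\qquad r=\ell^{1/(1+\omega)},\qquad N=(r/\eps)^\alpha,\qquad L=r^{1-\omega}/\eps.
$$
The condition on $\ell$ gives $\eps/r\le r^{\omega/(2+\omega)}\le1$. In particular $N\ge1$. Note also that $\eps L\ge\ell$.

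Suppose first that $t\ge r^\alpha$. We apply the construction to the microscopic interval of length $N$ ending at $t/\eps^\alpha$, so that $\eps Y_N$ has density $\rho_\eps(t)$. Since $\|\delta_z\psi_\ell\|_1\le C\min(1,|z|/\ell)$, \eqref{dec} gives
\begin{equation}\label{DF}
\|\psi_\ell*\rho_\eps(t)\|_1\le\big\|\EE\,\psi_\ell(\cdot-\eps\bar Y_N-\eps Z_N)\big\|_1+C\,\EE\min\big(1,\eps|R_N|/\ell\big).
\end{equation}
As $\int\psi=0$ and $\nabla p\in L^1$, we have $\|\psi_\ell*p_{r'}\|_1\le C\ell/r'$ for all $r'>0$. We condition on $\mathcal F$, and use this bound with $r'=\eps\Theta^{1/\alpha}$ on the event $\Theta\ge cN$. The first term in \eqref{DF} is thus at most
$$
C\ell/r+C/N\le Cr^\omega+Cr^{\alpha\omega/(2+\omega)}.
$$

For the second term, let $I=\int_0^{\min(N,s^*)}|W_s|\,ds$ and suppose that $\sup|Z_s|<L$. Either $s^*>N$ and $|R_N|\le I$, or $s^*\le N$ and $I\ge|R_{s^*}|>L\ge\ell/\eps$. In both cases $\min(1,\eps|R_N|/\ell)\le\eps I/\ell$. The two lemmas therefore give
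\begin{equation}\label{second}
\EE\min\big(1,\eps|R_N|/\ell\big)\le Cr^{\alpha\omega}+Cr^{-\omega}\,\frac{\eps N}{r}\,(\eta+\eta^\vartheta).
\end{equation}
Now $\eps N/r=(\eps/r)^{1-\alpha}$ and $\eta=2^\beta A\eps^{\alpha-1}r^{\beta(1-\omega)}$. The powers of $\eps$ cancel in the product, and
$$
\frac{\eps N}r\,\eta\le Cr^{a-\omega}\le Cr^{2\omega}.
$$
If $\vartheta\ne1$, then $\alpha\le1$ and $\eps N/r\le1$, so that
$$
\frac{\eps N}r\,\eta^\vartheta\le\Big(\frac{\eps N}r\,\eta\Big)^\vartheta\le Cr^{a\vartheta-\omega}=Cr^{2\omega}.
$$
Hence \eqref{second} is at most $C(r^{\alpha\omega}+r^\omega)$, and \eqref{DF} is bounded by a constant times a positive power of $\ell$.

If $t<r^\alpha$, we take the noise from the initial datum. Replacing $f^{in}$ by $f^{in}*_xp_r$ changes $\rho_\eps(t)$ in $L^1$ by at most $C\int\min(1,r|z|)p(z)\,dz\le Cr^{\alpha/2}$. Let $(\bar Y_0,\bar V_0)$ have the original density $g(0)$, and set $(Y_0,V_0)=(\bar Y_0+Z,\bar V_0)$, where $Z$ is independent with density $p_{r/\eps}$. Run both particles with the same data, declaring no cycle free. Then \eqref{dec} holds with $Z_s\equiv Z$. This variable is independent of $\bar Y$, and it satisfies the conclusions of Lemma \ref{lem:Z} with $\Theta=N$. The proof of Lemma \ref{lem:W} is unchanged. The argument above, applied at time $t/\eps^\alpha<N$, completes the proof.
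\end{proof}

In the next two proofs we use a standard property of Poisson processes. The length $\tau$ of the cycle containing a fixed time $s$ is stochastically bounded by the sum of two exponential variables of parameter $\nu_1$. Given the renewals, the number $n$ of trials in that cycle is Poisson with mean $\nu_2\tau$. So all moments of $\tau$ and $n$ are bounded independently of $s$ and $N$.

\begin{proof}[Proof of Lemma \ref{lem:Z}]
For each integer $0\le l<\lfloor N\rfloor$, consider the event that $[l,l+1]$ contains no trial and exactly two renewals: a marked one in its first third, and another in its last third. These events are independent and have the same positive probability. Each produces a free cycle of length at least $1/3$. Chebyshev's inequality gives the first claim.

The expected number of cycles is $1+\nu_1N$, and the expected sum of their squared lengths is $\int_0^N\EE\tau\,ds\le CN$. Since $\tau^\alpha\le1+\tau^2$, we get $\EE\Theta\le CN$. Given $\mathcal F$, the path $Z$ interpolates linearly the partial sums of independent symmetric variables. L\'evy's maximal inequality and \eqref{Theta} yield
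$$
\PP\big(\sup|Z_s|\ge L\mid\mathcal F\big)\le2\,\PP\big(|Z_N|\ge L\mid\mathcal F\big)\le C\Theta L^{-\alpha}.
$$
Taking expectations gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:W}]
At the beginning of each cycle $W=0$. Between jumps and before $s^*$, we have $|\dot W|\le\eta$ by \eqref{osc}.

Consider a trial, with incoming velocities $v$ and $\bar v$. Its cycle is not free, so $W_-=v-\bar v$. If both particles accept, or both refuse, $|W|$ does not increase. If exactly one accepts, $|W|$ increases by at most $|v'|+v_*$, where $v_*=\min(|v|,|\bar v|)$. In that case we assign to the trial the cost $J=1+|v'|+v_*$, and otherwise we set $J=0$. We also set $J=0$ for trials at or after $s^*$.

Given $v'$, exactly one particle accepts with probability $\pi=|q(v,v')-q(\bar v,v')|$. We claim that
$$
\pi\,(1+v_*)\le C\min(1,|W_-|),\qquad\pi\,|v'|\le C\min(1,|W_-||v'|).
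$$
Indeed, both left hand sides are bounded by \eqref{sig}. The Lipschitz bound on $\sigma$ gives $\pi\le C|W_-|$. If $|W_-|\le1$, the gradient bound in \eqref{Hs} on the segment $[v,\bar v]$ improves this to $\pi\le C|W_-|/(1+v_*)$. This proves the claim. Integrating against $M(v')$, we obtain
\begin{equation}\label{cost}
\EE(J\mid\text{past})\le C\min(1,|W_-|^\vartheta).
\end{equation}

Now condition on the initial states, on all renewal and trial times, and on the marks and velocities of the renewals. Write $\EE'$ and $\PP'$ for the conditional expectation and probability. The pairs $(v',u)$ remain independent, so \eqref{cost} still holds when they are revealed in chronological order. Let $J_1,\dots,J_n$ be the costs in the cycle containing $s$. Then
$$
|W_s|\,\mathbf 1_{s<s^*}\le\eta\tau+J_1+\dots+J_n.
$$
Let $\Omega_l$ be the event $J_1=\dots=J_{l-1}=0$. On $\Omega_l$, if the $l$-th trial occurs before $s^*$, then $|W_-|\le\eta\tau$ at that trial. Hence $\EE'(J_l\mathbf 1_{\Omega_l})\le C(\eta\tau)^\vartheta$. Since nonzero costs are at least $1$,
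$$
\PP'(\Omega_l^c)\le\sum_{l'<l}\EE'(J_{l'}\mathbf 1_{\Omega_{l'}})\le Cn(\eta\tau)^\vartheta.
$$
By \eqref{cost} again, $\EE'(J_l\mathbf 1_{\Omega_l^c})\le C\,\PP'(\Omega_l^c)$. Altogether $\EE'\sum_lJ_l\le Cn^2(\eta\tau)^\vartheta$, and the moment bounds on $\tau$ and $n$ conclude the proof.
\end{proof}

\subsection{Small scales: Proposition \ref{prop:fine}}

Set $m=2/(1-\beta)$. Suppose that two characteristics of \eqref{micro} are at distance $d_0\le\sqrt{2d}$ in phase space at some time. Then within time $\tau$, forward or backward, their distance is at most
\begin{equation}\label{sep}
C(d_0+\eps^a)(1+\tau)^m.
\end{equation}
To see this, let $D$ be their largest spatial distance during that time. By \eqref{osc}, their velocities differ by at most $d_0+A\eps^a\tau D^\beta$, and $D\le d_0(1+\tau)+A\eps^a\tau^2D^\beta$. Young's inequality gives $D\le C(1+\tau)^m$, and we insert this in the two preceding bounds.

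Let $T_{r,s}$ be the evolution operator of $\partial_s+v\cdot\nabla_y+\tilde E\cdot\nabla_v+\nu$ from time $r$ to time $s$. Its norm on every $L^p$ is at most $e^{-\nu_1(s-r)}$, and
\begin{equation}\label{Duh}
g(s)=T_{0,s}g(0)+\int_0^sT_{r,s}\K g(r)\,dr.
\end{equation}
For functions on $\R^d$ or $\R^{2d}$ we use the norm
$$
\N(u)=\sum_{\square}\|u\|_{L^2(\square)}\ \ge\ \|u\|_1,
$$
where the sum runs over the unit cubes of the integer lattice. A linear estimate in this norm only has to be checked for data in a single cube. For such data, a change of frame removes the large part of the field.

Write $\rho_g=\int g\,dv$. We have
\begin{equation}\label{Nb}
\N(g(0))\le C,\qquad\N(\K g)\le C\N(\rho_g)\le C\N(g),\qquad\N(T_{r,s}G)\le C\N(G).
\end{equation}
The first bound holds because $g(0)\le C\eps^d$ is supported in $O(\eps^{-d})$ cubes. The second follows from $0\le\K g\le\nu_2M\rho_g$, \eqref{HM} and Cauchy-Schwarz. The third follows from \eqref{sep} and the exponential damping. By iteration of \eqref{Duh}, $\N(g(s))$ is locally bounded in $s$.

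To obtain a bound which is uniform in $s$, we use an averaging lemma of the type of DiPerna and Lions \cite{DL}. Its proof, given below, uses the Fourier method of Bouchut and Desvillettes \cite{BD}. For $\xi\in\R^d$, set $\langle G\rangle_\xi=\int e^{-i\xi\cdot v}G\,dv$.

\begin{lemma}\label{lem:av}
For all $r\ge0$, $\xi\in\R^d$ and $|z|\le1$,
$$
\int_r^\infty e^{\nu_1(s-r)/4}\,\N\big(\delta_z\langle T_{r,s}G\rangle_\xi\big)\,ds\le C(1+|\xi|)\,|z|^{1/4}\,\N(G).
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:fine}]
Fix $S\ge0$ and write $[u]=\int_0^Se^{-\nu_1(S-s)/4}u(s)\,ds$. No constant below depends on $S$. From \eqref{Duh}, \eqref{Nb}, Lemma \ref{lem:av} and Fubini's theorem,
\begin{equation}\label{loop}
\big[\N(\delta_z\langle g\rangle_\xi)\big]\le C(1+|\xi|)\,|z|^{1/4}\big(1+[\N(\rho_g)]\big).
\end{equation}
Since $\rho_g$ has mass one, $\N(\rho_g*j_h)\le C_h$. Taking $\xi=0$ in \eqref{loop}, we obtain
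$$
[\N(\rho_g)]\le C_h+Ch^{1/4}\big(1+[\N(\rho_g)]\big).
$$
The left hand side is finite. Choosing $h$ small, we conclude that $[\N(\rho_g)]\le C$. Then \eqref{loop} gives
\begin{equation}\label{avg}
\big[\|\delta_z\langle g\rangle_\xi\|_1\big]\le C(1+|\xi|)\,|z|^{1/4}.
\end{equation}

Let $\iota>0$. By \eqref{sig}, there is $\tilde\sigma\in C_c^\infty(\R^{2d})$ with $|\sigma-\nu_0-\tilde\sigma|\le\iota$. Write $\tilde\sigma(v,v')=\int c(v,\xi)e^{-i\xi\cdot v'}d\xi$, where $c$ is a Schwartz function. Then \eqref{avg} implies $[\|\delta_z\K g\|_1]\le C\iota+C_\iota|z|^{1/4}$. We also have $\|\nabla_v\K g\|_1\le C$. Therefore, with convolution in $(y,v)$,
\begin{equation}\label{Kreg}
\|g(0)-g(0)*j_h\|_1+\big[\|\K g-\K g*j_h\|_1\big]\to0\qquad\text{as }h\to0,
\end{equation}
uniformly in $\eps$, $E$ and $S$.

It remains to pass from time averages to the fixed time $S$. We claim that, with $\tau=S-r$,
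\begin{equation}\label{prop}
\|\delta_zT_{r,S}G\|_1\le Ce^{-\nu_1\tau/2}\Big(\|G-G*j_h\|_1+\frac{|z|+\eps^a}h\,\|G\|_1\Big).
\end{equation}
The part $G-G*j_h$ is handled by the $L^1$ bound on $T_{r,S}$, so we consider $G^h=G*j_h$. Let $P$ and $P'$ be the states at time $r$ of the characteristics ending at $(y,v)$ and $(y+z,v)$. By \eqref{sep}, these characteristics stay within distance $d_1=C(|z|+\eps^a)(1+\tau)^m$ of each other.

If $d_1>h$, we simply use $\|\delta_zT_{r,S}G^h\|_1\le2e^{-\nu_1\tau}(d_1/h)\|G\|_1$. If $d_1\le h$, then since $\nu$ is Lipschitz,
$$
|\delta_zT_{r,S}G^h(y,v)|\le e^{-\nu_1\tau}d_1\Big(\sup_{B(P,h)}|\nabla G^h|+C\tau|G^h(P)|\Big).
$$
The map $(y,v)\mapsto P$ preserves measure, and $\int\sup_{B(P,h)}|\nabla G^h|\,dP\le Ch^{-1}\|G\|_1$. This proves \eqref{prop}. The proposition follows from \eqref{Duh}, \eqref{Kreg} and \eqref{prop}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:av}]
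We may assume that $r=0$ and that $G$ is supported in one cube. Let $(\bar y(s),\bar v(s))$ be the characteristic issued from its center, and set
$$
H(y,v,s)=e^{\nu_1s/2}\,(T_{0,s}G)\big(y+\bar y(s),v+\bar v(s)\big).
$$
By \eqref{sep}, $H(s)$ is supported in the centered ball of radius $C(1+s)^m$. Moreover $\|H(s)\|_2\le e^{-\nu_1s/2}\|G\|_2$. The function $H$ solves $\partial_sH+v\cdot\nabla_yH=H_0+\nabla_v\cdot H_1$, where
$$
H_0=\big(\nu_1/2-\nu(v+\bar v)\big)H,\qquad H_1=-\big(\tilde E(y+\bar y,s)-\tilde E(\bar y,s)\big)H.
$$
By \eqref{osc}, $|H_0|+|H_1|\le C(1+s)^m|H|$. Denote the Fourier transform in $y$ by $\mathcal F_y$, and let
$$
U(k)=\int(1+|v|)^{2d}\Big(|\mathcal F_yH(k,v,0)|^2+\int_0^\infty|\mathcal F_y(H,H_0,H_1)(k,v,s)|^2\,ds\Big)dv.
$$
The preceding bounds show that $\int U\,dk\le C\|G\|_2^2$.

For any $\Lambda>0$, the Fourier transform in $(y,v)$ satisfies
\begin{align*}
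\widehat H(k,\xi,s)&=e^{-\Lambda s}\widehat H(k,\xi+sk,0)\\
&\quad+\int_0^se^{-\Lambda\tau}\big(\Lambda\widehat H+\widehat H_0+i(\xi+\tau k)\cdot\widehat H_1\big)(k,\xi+\tau k,s-\tau)\,d\tau.
\end{align*}
For a function $u(v)$, Plancherel's theorem in the direction $k$ and Cauchy-Schwarz in the orthogonal directions give
$$
\int_\R|\widehat u(\xi+\tau k)|^2\,d\tau\le\frac C{|k|}\int(1+|v|)^{2d}|u|^2\,dv.
$$
We apply Cauchy-Schwarz in $\tau$ to the formula for $\widehat H$, integrate in $s$, and use this inequality. The result is
$$
\int_0^\infty|\widehat H(k,\xi,s)|^2\,ds\le\frac C{|k|}\Big(1+\Lambda+\frac{1+|\xi|^2}\Lambda+\frac{|k|^2}{\Lambda^3}\Big)U(k).
$$
For $|k|\ge1$, the choice $\Lambda=|k|^{1/2}$ yields the bound $C(1+|\xi|^2)|k|^{-1/2}U(k)$. The same bound holds for $|k|\le1$, where the left hand side is at most $CU(k)$ by Cauchy-Schwarz in $v$. Since $|e^{ik\cdot z}-1|^2\le4|k|^{1/2}|z|^{1/2}$, we obtain
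$$
\int_0^\infty\|\delta_z\langle H(s)\rangle_\xi\|_2^2\,ds\le C(1+|\xi|^2)\,|z|^{1/2}\,\|G\|_2^2.
$$
Finally, the size of the support gives
$$
\N\big(\delta_z\langle T_{0,s}G\rangle_\xi\big)\le C(1+s)^{dm/2}e^{-\nu_1s/2}\|\delta_z\langle H(s)\rangle_\xi\|_2,
$$
and we conclude by Cauchy-Schwarz in $s$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

To identify the limit we use Mellet's auxiliary test function \cite{Mel}, as in \cite{AM}, but with the constant frequency $\nu_0$. For $\varphi\in C_b^\infty(\R^d)$, let
\begin{equation}\label{chi}
\chi_\eps(x,v)=\int_0^\infty\nu_0e^{-\nu_0z}\varphi(x+\eps vz)\,dz,\qquad\text{so that}\quad\eps v\cdot\nabla_x\chi_\eps=\nu_0(\chi_\eps-\varphi).
\end{equation}
With $w$ and $\zeta$ as in Section \ref{sec:F}, define
$$
\nu_0B(v,E)=\begin{cases}E&\text{if }\alpha<1,\\ E+w(v)&\text{if }\alpha=1,\\ E+(E\cdot\nabla_v)\zeta(v)&\text{if }\alpha>1.\end{cases}
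$$
This function is bounded for $|E|\le A$. The next statement requires no regularity of the field.

\begin{proposition}\label{prop:weak}
Let $f^{in}\in C_c^\infty$ be a probability density, and let $f_\eps$ be admissible solutions with fields $|E_\eps|\le A$. For every $\varphi\in C_b^\infty$ and $T>0$, uniformly in $t\in[0,T]$,
\begin{equation}\label{weakeps}
\int(\rho_\eps(t)-\rho^{in})\varphi\,dx=\int_0^t\!\!\iint f_\eps\big[-\kappa\FL\varphi+B(v,E_\eps)\cdot\nabla\varphi\big]\,dv\,dx\,dt'+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Our error bounds will be uniform in the field, so we may assume that it is regular. For a bounded Lipschitz function $\psi(v)\ge0$, we have $Q^*\psi\le\nu_2\int\psi M-\nu_1\psi$. Testing \eqref{kin} against $\psi$ and using Gronwall's lemma, we find
\begin{equation}\label{mom}
\iint\psi f_\eps(t)\le\iint\psi f^{in}+C\int\psi M+C\eps^{\alpha-1}\|\nabla\psi\|_\infty.
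\end{equation}
If $\alpha>1$, the choice $\psi=\min(|v|,R)$ shows that $\iint|v|f_\eps(t)\le C$. For any $\alpha$, let $m_\eps(v)=\min(1,\eps|v|)$ and $\bar m_\eps=\int m_\eps M$. Then \eqref{mom} gives
\begin{equation}\label{meps}
(1+\eps^{1-\alpha})\Big(\bar m_\eps+\sup_{t\ge0}\iint m_\eps f_\eps(t)\Big)\to0,
\end{equation}
the left hand side being $O(\eps^{2-\alpha})$ when $\alpha>1$.

By \eqref{chi} and Taylor's formula,
$$
|\chi_\eps-\varphi|+|\eps^{-1}\nabla_v\chi_\eps-\nu_0^{-1}\nabla\varphi|\le Cm_\eps,\qquad|\chi_\eps-\varphi-\eps\nu_0^{-1}v\cdot\nabla\varphi|\le C\eps|v|m_\eps.
$$
Let $\mathcal G_\eps=\eps^{1-\alpha}v\cdot\nabla_x+\eps^{-1}E_\eps\cdot\nabla_v+\eps^{-\alpha}Q^*$, so that $\frac d{dt}\iint f_\eps\chi=\iint f_\eps\,\mathcal G_\eps\chi$. In $Q^*$ we write $\sigma=\nu_0+(\sigma-\nu_0)$. The first part combines with the transport term through \eqref{chi}. The second part is estimated with \eqref{sig} and the Taylor bounds. We obtain
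\begin{equation}\label{Gchi}
\mathcal G_\eps\chi_\eps=\mathcal L_\eps\varphi+\nu_0^{-1}(E_\eps+\eps^{1-\alpha}w)\cdot\nabla\varphi+O\big((1+\eps^{1-\alpha})(m_\eps+\bar m_\eps)\big),
\end{equation}
where $\mathcal L_\eps\varphi=\eps^{-\alpha}\nu_0\int M(\chi_\eps-\varphi)\,dv$. Set $M_*(v)=|v|^{d+\alpha}M(v)$. Since $M$ is even, the change of variables $u=\eps zv$ gives
$$
\mathcal L_\eps\varphi(x)=\frac{\nu_0^2}2\int_0^\infty z^\alpha e^{-\nu_0z}\int M_*\Big(\frac u{\eps z}\Big)\frac{\varphi(x+u)+\varphi(x-u)-2\varphi(x)}{|u|^{d+\alpha}}\,du\,dz.
$$
By \eqref{HM} and dominated convergence, $\mathcal L_\eps\varphi\to-\kappa\FL\varphi$ uniformly. Together with \eqref{meps}, this proves \eqref{weakeps} for $\alpha\le1$.

For $\alpha>1$, we add to $\chi_\eps$ the corrector $\eps\nu_0^{-1}\zeta\cdot\nabla\varphi$, which is $O(\eps)$. By \eqref{b2},
$$
\mathcal G_\eps(\eps\zeta\cdot\nabla\varphi)=\big(-\eps^{1-\alpha}w+(E_\eps\cdot\nabla_v)\zeta\big)\cdot\nabla\varphi+O(\eps^{2-\alpha}|v|).
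$$
The singular term in \eqref{Gchi} cancels, and the bound on $\iint|v|f_\eps$ controls the new error.
\end{proof}

We also need uniqueness for the limit. Results of this kind are known \cite{Sil,Kul,CZZ}. At the end of the section we give a short proof in our class of solutions.

\begin{lemma}\label{lem:uniq}
If $E\in\mathcal E_\beta$ and $\alpha+\beta>1$, then \eqref{lim} has at most one solution in $C([0,T];L^1)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Steps 1 to 4, the fields $E_\eps$ are regular and $f^{in}\in C_c^\infty$ is a probability density.

\medskip
\noindent\emph{Step 1: compactness.}
In \eqref{weakeps}, take a rescaled cutoff which vanishes for $|x|\le R$ and equals $1$ for $|x|\ge2R$. For large $R$ we get
$$
\limsup_{\eps\to0}\ \sup_{t\le T}\int_{|x|>2R}\rho_\eps(t)\,dx\le CT(R^{-\alpha}+R^{-1}).
$$
Also by \eqref{weakeps}, the functions $t\mapsto\int\rho_\eps(t)\varphi$ are within $o(1)$ of equi-Lipschitz functions. Any sequence $\eps\to0$ therefore has a subsequence along which they converge uniformly, for all $\varphi\in C_c^\infty$. By dominated convergence and the tail bound, $\rho_\eps*j_\ell$ is then a Cauchy sequence in $C([0,T];L^1)$ for every $\ell$. By Theorem \ref{thm:comp}, so is $\rho_\eps$. Let $\rho$ be its limit.

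\medskip
\noindent\emph{Step 2: the velocity profile for $\alpha\ge1$.}
Let $E_0=0$ if $\alpha>1$ and $E_0=E$ if $\alpha=1$. The function $f=\rho F(v,E_0)$ belongs to $X=L^1(\R^d\times(0,T);W^{1,1}_v)$ by \eqref{Fb}, and it satisfies $(\nu_1+E_0\cdot\nabla_v-Q')f=\nu_1\rho M$.

Take $\tilde f\in C_c^\infty(\R^{2d}\times(0,T))$. We write the equation for $f_\eps-\tilde f$ using \eqref{split}. Since the evolution with $Q'$ in place of $Q$ is an $L^1$ contraction,
\begin{align*}
\nu_1\|f_\eps-\tilde f\|_{L^1_{x,v,t}}&\le\eps^\alpha\|f^{in}\|_1+\|S_\eps\|_{L^1_{x,v,t}},\\
S_\eps&=\nu_1\rho_\eps M-\big(\eps^\alpha\partial_t+\eps v\cdot\nabla_x+\eps^{\alpha-1}E_\eps\cdot\nabla_v+\nu_1-Q'\big)\tilde f.
\end{align*}
By Step 1, $S_\eps\to(\nu_1+E_0\cdot\nabla_v-Q')(f-\tilde f)$ in $L^1$. Hence $\limsup\|f_\eps-f\|_{L^1}\le C\|f-\tilde f\|_X$. By density, $f_\eps\to f$ in $L^1$.

\medskip
\noindent\emph{Step 3: the limiting equation.}
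We pass to the limit in \eqref{weakeps}. For $\alpha<1$, the function $B$ does not depend on $v$, and Step 1 suffices. For $\alpha\ge1$ we use Step 2 and the identity $\int B(v,E)F(v,E_0)\,dv=b(E)$, which is \eqref{b1} or \eqref{b2}. In all cases $\rho$ satisfies \eqref{weak}. By Lemma \ref{lem:uniq} the whole family converges. This proves \eqref{conv}, (i) and (ii).

\medskip
\noindent\emph{Step 4: the velocity profile for $\alpha<1$.}
Fix $\xi\in\R^d$, and set $\psi^\eps(v)=\exp(-i\eps^{1-\alpha}\xi\cdot v)$ and $P_\eps=\int\psi^\eps f_\eps\,dv$. By \eqref{sig},
$$
Q^*\psi^\eps=\nu_0\big(\widehat M(\eps^{1-\alpha}\xi)-\psi^\eps\big)+O(\eps^{1-\alpha}).
$$
For $\varphi\in C_c^\infty(\R^d\times(0,T))$ and $\chi_\eps$ given by \eqref{chi}, it follows that
$$
\eps^\alpha(\partial_t+\mathcal G_\eps)(\chi_\eps\psi^\eps)=\varphi\,\big(\nu_0-(\nu_0+i\xi\cdot E_\eps)\psi^\eps\big)+O(m_\eps)+o(1).
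$$
Integrating against $f_\eps$ and using \eqref{meps}, we see that $\nu_0\rho_\eps-(\nu_0+i\xi\cdot E_\eps)P_\eps\to0$ in distributions. Since $|P_\eps|\le\rho_\eps$ and $\rho_\eps$ converges strongly, we deduce that, weakly in $L^1$,
$$
P_\eps\rightharpoonup\frac{\nu_0\rho}{\nu_0+i\xi\cdot E}=\rho\int_0^\infty\nu_0e^{-\nu_0z}e^{-iz\xi\cdot E}\,dz.
$$
L\'evy's continuity theorem, in the variables $(x,\eps^{1-\alpha}v,t)$, gives (iii).

\medskip
\noindent\emph{Step 5: general data and fields.}
For regular $E_\eps$, linearity, density and $L^1$ contraction extend all the conclusions to $f^{in}\in L^1$. For general $E_\eps$, the fields $E_\eps*_xj_h$ are regular and belong to $\mathcal E_\beta(A)$. Choose $h_\eps>0$ so small that they converge to $E$ in $L^1_{loc}$ as $\eps\to0$, uniformly in $h\le h_\eps$. The regular case applies to every such choice of $h$, so its conclusions hold uniformly in $h\le h_\eps$. They pass to weak limits as $h\to0$, by lower semicontinuity of the $L^1$ norm.
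\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uniq}]
We argue by duality, using a Littlewood-Paley decomposition as in \cite{CZZ} and the frequency localized maximum principle of \cite{WZ}. Let $\rho$ be a solution with $\rho^{in}=0$, and fix $t_0\le T$ and a real $\phi_0\in C_c^\infty$. Let $b^h$ be mollifications of $b(E)$ in $(x,t)$. They belong to $\mathcal E_\beta(A')$ for a fixed $A'$. The problem
$$
\partial_t\phi=b^h(x,t_0-t)\cdot\nabla\phi-\kappa\FL\phi,\qquad\phi(0)=\phi_0,
$$
has a solution in $C^1([0,t_0];H^k)$ for all $k$, by the usual energy estimates. It satisfies $\|\phi\|_\infty\le\|\phi_0\|_\infty$. We claim that $G=\sup_t\|\nabla\phi(t)\|_\infty$ is bounded independently of $h$.

Let $\Delta_n$ be the Littlewood-Paley projection on $2^{n-1}\le|k|\le2^{n+1}$. The function $u=\Delta_n\phi$ solves the same equation with the source $[\Delta_n,b^h]\cdot\nabla\phi$. This source is bounded by $C2^{-n\beta}G$.

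Choose a Schwartz probability density $\varrho$ with spectrum in $\{|k|<1/2\}$. Then $u*\varrho_{2^{-n}}=0$ and $\varrho_{2^{-n}}(z)\le C2^{-n\alpha}|z|^{-d-\alpha}$. At a maximum point $x_0$ of $u$ we have $\nabla u(x_0)=0$ and
$$
u(x_0)=\int\varrho_{2^{-n}}(z)\,\big(u(x_0)-u(x_0-z)\big)\,dz\le C2^{-n\alpha}\FL u(x_0).
$$
The same applies to $-u$. Hence $\frac d{dt}\|u\|_\infty\le-c2^{n\alpha}\|u\|_\infty+C2^{-n\beta}G$ almost everywhere, and so
$$
\|\Delta_n\phi(t)\|_\infty\le\|\Delta_n\phi_0\|_\infty+C2^{-n(\alpha+\beta)}G.
$$
We use this for $n\ge n_0$, and the bound on $\|\phi\|_\infty$ for the lower frequencies. Bernstein's inequality gives $G\le C(\phi_0)2^{n_0}+C2^{-n_0(\alpha+\beta-1)}G$. Taking $n_0$ large proves the claim.

Finally we test \eqref{lim} against $\phi(t_0-t)$, and obtain
$$
\Big|\int\rho(t_0)\phi_0\,dx\Big|\le G\int_0^{t_0}\!\!\int|\rho|\,|b(E)-b^h|\,dx\,dt.
$$
The right hand side tends to $0$ with $h$, so $\rho(t_0)=0$.
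\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

At the exponent $\beta=1-\alpha$, a field of wavelength $r$ acting for a time $r^\alpha$ can create an oscillation of order one in the density. We apply such pulses at lacunary scales, in the spirit of the singular transition probabilities of Fabes and Kenig \cite{FK}.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
Let $\mathbf e_1$ be the first basis vector. Choose $A$ so large that
$$
\Phi(y)=\mathbf e_1\cdot b(A\sin y\;\mathbf e_1),\qquad y\in\R,
$$
is not constant. For $\alpha=1$ this is possible because $b(E)=E/\nu_0+O(1)$, by \eqref{b1}. The function $\Phi$ is periodic and Lipschitz, so $\Phi=\sum_l\Phi_le^{ily}$ with $\sum|\Phi_l|<\infty$. Fix $n\ne0$ with $\Phi_n\ne0$.

For $k\ge1$, set $h_k=2^{-k^2}$ and $r_k=h_k^{1/\alpha}$. With $\tau_0\in(0,1/2]$ to be chosen, define
$$
E(x,t)=A\,r_k^{1-\alpha}\sin(x_1/r_k)\,\mathbf e_1\qquad\text{for }t\in I_k=[1-h_k,\,1-h_k+\tau_0h_k],
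$$
and $E=0$ at all other times. Then $E\in\mathcal E_{1-\alpha}(2A)$. On $I_k$, the first component of $b(E)$ is $r_k^{1-\alpha}\Phi(x_1/r_k)$.

The field is regular on $[0,T]$ for every $T<1$. By Theorem \ref{thm:main}, $\rho_\eps(t)$ converges for $t<1$ to a probability density $\rho(t)$ solving \eqref{lim}. Proposition \ref{prop:weak} with $\varphi=e^{-i\xi\cdot x}$ gives
$$
\limsup_{\eps\to0}|\widehat{\rho_\eps}(\xi,1)-\widehat\rho(\xi,t)|\le C_\xi(1-t).
$$
Hence $\widehat{\rho_\eps}(\xi,1)\to\widehat\rho(\xi,1^-)$. By the Riemann-Lebesgue lemma, it is enough to show that $\widehat\rho(\xi,1^-)$ does not tend to $0$ at infinity.

Fix $k$, and set $c_l(\tau)=\widehat\rho(l\mathbf e_1/r_k,\,1-h_k+\tau h_k)$ for $l\in\mathbb Z$ and $\tau\in[0,1)$. Then $c_0=1$ and $|c_l|\le1$. By \eqref{weak},
\begin{equation}\label{ode}
c_l'=-\kappa|l|^\alpha c_l-il\sum_{l'}\Phi_{l'}c_{l-l'}\qquad\text{on }[0,\tau_0].
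\end{equation}
The field vanishes during a time at least $h_{k-1}/2-h_k$ before $I_k$. So for $l\ne0$,
$$
|c_l(0)|\le\iota_k:=\exp\Big(-\kappa\Big(\frac{h_{k-1}}{2h_k}-1\Big)\Big),\qquad\text{and }\iota_k\to0.
$$
By \eqref{ode}, $|c_l(\tau)|\le\iota_k+\min(1,C|l|\tau)$ for $l\ne0$ and $\tau\le\tau_0$. We insert this bound in the equation for $c_n$. By dominated convergence in the sum, we can fix $\tau_0$, depending only on $\Phi$, $n$ and $\kappa$, such that $|c_n'+in\Phi_n|\le|\Phi_n|/2$ on $[0,\tau_0]$ for all large $k$. Therefore
$$
|c_n(\tau_0)|\ge\tau_0|\Phi_n|/2-\iota_k.
$$
For $\tau>\tau_0$, only the later pulses act. Their total contribution to $c_n$ in Duhamel's formula is at most
$$
Cr_k^{-1}\sum_{k'>k}r_{k'}^{1-\alpha}h_{k'}=C\sum_{k'>k}r_{k'}/r_k,
$$
which tends to $0$ as $k\to\infty$. We conclude that
$$
\liminf_{k\to\infty}|\widehat\rho(n\mathbf e_1/r_k,1^-)|\ge e^{-\kappa|n|^\alpha}\,\tau_0|\Phi_n|/2>0,
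$$
which proves (i).
\end{proof}

Below the critical exponent, a stationary sink is enough to prevent the limit from having a density.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii)]
Suppose that $\rho_\eps\rightharpoonup\rho$ in $L^1(\R^d\times(0,T))$ along a sequence. Here $\alpha<1$, so Proposition \ref{prop:weak} shows that \eqref{weak} holds for almost every $t$, with $b(E)=E/\nu_0$. In particular $\rho(t)$ is a probability density for almost every $t$. As $\rho\in L^1$ and $\alpha<1$, \eqref{weak} extends by mollification to compactly supported Lipschitz functions.

For $0<h'<h<1$, take
$$
\varphi(x)=\big(h^{1-\beta}-\max(|x|,h')^{1-\beta}\big)_+.
$$
We have $|\delta_z\varphi|\le\min(|z|,h)^{1-\beta}$. Since $1-\beta>\alpha$, it follows that $|\FL\varphi|\le Ch^{1-\alpha-\beta}$. Moreover $-\FL\varphi\ge0$ where $\varphi=0$. Thus, almost everywhere,
$$
-\kappa\FL\varphi+\nu_0^{-1}E\cdot\nabla\varphi\ge\frac{1-\beta}{\nu_0}\,\mathbf 1_{h'<|x|<h}-Ch^{1-\alpha-\beta}\,\mathbf 1_{|x|<h}.
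$$
We insert this in \eqref{weak} and let $h'\to0$, using again that $\rho\in L^1$. For small $h$, the function $I(t)=\int\rho(t)\,(h^{1-\beta}-|x|^{1-\beta})_+\,dx$ then satisfies
$$
I(t)\ge c\,h^{d+1-\beta}+c\,h^{\beta-1}\int_0^tI(t')\,dt'
$$
for almost every $t$. The first term comes from $\rho^{in}(0)>0$, and $c>0$ is independent of $h$. Since $I\le h^{1-\beta}$, Gronwall's inequality gives $c\,h^d\exp(c\,h^{\beta-1}T)\le1$. This is false for small $h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P. Aceves-S\'anchez and L. Cesbron, \emph{Fractional diffusion limit for a fractional Vlasov-Fokker-Planck equation}, SIAM J. Math. Anal., 51 (2019), pp. 469--488.

\bibitem{AM} P. Aceves-S\'anchez and A. Mellet, \emph{Asymptotic analysis of a Vlasov-Boltzmann equation with anomalous scaling}, arXiv:1606.01023. Published as \emph{Anomalous diffusion limit for a linear Boltzmann equation with external force field}, Math. Models Methods Appl. Sci., 27 (2017), pp. 845--878.

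\bibitem{AS} P. Aceves-S\'anchez and C. Schmeiser, \emph{Fractional-diffusion-advection limit of a kinetic model}, arXiv:1510.04918.

\bibitem{BMP} N. Ben Abdallah, A. Mellet and M. Puel, \emph{Fractional diffusion limit for collisional kinetic equations: a Hilbert expansion approach}, Kinet. Relat. Models, 4 (2011), pp. 873--900.

\bibitem{BJ} K. Bogdan and T. Jakubowski, \emph{Estimates of heat kernel of fractional Laplacian perturbed by gradient operators}, Comm. Math. Phys., 271 (2007).

\bibitem{BD} F. Bouchut and L. Desvillettes, \emph{Averaging lemmas without time Fourier transform and application to discretized kinetic equations}, Proc. Roy. Soc. Edinburgh Sect. A, 129 (1999).

\bibitem{BM} E. Bouin and C. Mouhot, \emph{Quantitative fluid approximation in transport theory: a unified approach}, arXiv:2011.07836.

\bibitem{CMT} J. A. Ca\~nizo, S. Mischler and N. Tassi, \emph{Self-similarity and diffusive limits for linear kinetic equations: a Wild sum approach}, arXiv:2605.24685.

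\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, \emph{Supercritical SDEs driven by multiplicative stable-like L\'evy processes}, Trans. Amer. Math. Soc., 374 (2021).

\bibitem{DF} A. Debussche and N. Fournier, \emph{Existence of densities for stable-like driven SDE's with H\"older continuous coefficients}, J. Funct. Anal., 264 (2013).

\bibitem{Dec} D. Dechicha, \emph{On the fractional diffusion for the linear Boltzmann equation with drift and general cross-section}, arXiv:2503.09589.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Global weak solutions of Vlasov-Maxwell systems}, Comm. Pure Appl. Math., 42 (1989).

\bibitem{FK} E. B. Fabes and C. E. Kenig, \emph{Examples of singular parabolic measures and singular transition probability densities}, Duke Math. J., 48 (1981).

\bibitem{JKO} M. Jara, T. Komorowski and S. Olla, \emph{Limit theorems for additive functionals of a Markov chain}, Ann. Appl. Probab., 19 (2009).

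\bibitem{Kul} A. Kulik, \emph{On weak uniqueness and distributional properties of a solution to an SDE with $\alpha$-stable noise}, arXiv:1511.00106.

\bibitem{Mel} A. Mellet, \emph{Fractional diffusion limit for collisional kinetic equations: a moments method}, Indiana Univ. Math. J., 59 (2010).

\bibitem{MMM} A. Mellet, S. Mischler and C. Mouhot, \emph{Fractional diffusion limit for collisional kinetic equations}, Arch. Ration. Mech. Anal., 199 (2011).

\bibitem{MZ} S. Menozzi and X. Zhang, \emph{Heat kernel of supercritical SDEs with unbounded drifts}, arXiv:2012.14775.

\bibitem{Sil} L. Silvestre, \emph{On the differentiability of the solution to an equation with drift and fractional diffusion}, Indiana Univ. Math. J., 61 (2012).

\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe, \emph{Perturbation of drift-type for L\'evy processes}, J. Math. Kyoto Univ., 14 (1974).

\bibitem{WZ} H. Wang and Z. Zhang, \emph{A frequency localized maximum principle applied to the 2D quasi-geostrophic equation}, Comm. Math. Phys., 301 (2011).

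\end{thebibliography}

\end{document}
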